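\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}

\title[A computer-free counterexample to Thompson's problem]{A computer-free counterexample to Thompson's problem on order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piwek proved that a solvable and a non-solvable finite group can have the same number of elements of each order. His proof, and M\"uller's proof for a smaller example, rest on machine computations in the Small Groups library. We give a short proof entirely by hand. Our groups have order $2^{10}\cdot3^3\cdot7^2=1\,354\,752$, smaller than M\"uller's by a factor of $168$.
\end{abstract}

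\maketitle

\section{Introduction}

Two finite groups have the \emph{same order type} if, for every $n$, they have the same number of elements of order $n$. In 1987 J.~G.~Thompson asked whether a group with the same order type as a solvable group must be solvable \cite[Problem 12.37]{Kourovka}.

\subsection*{Previous results}
The answer is positive when the prime graph is disconnected, by Shen, Shi and Tang \cite{SST}. Piwek \cite{Piwek} proved that it is negative in general. His two groups have order $2^{365}\cdot3^{105}\cdot7^{104}$ and are built as direct products of powers of $36$ groups, found by computer search. The simplest earlier proof we know is M\"uller's \cite{Mueller}. His two groups have order $2^{13}\cdot3^4\cdot7^3=227\,598\,336$ and are built from seven direct factors, of orders up to $1344$.

In both proofs the factors are specified by their numbers in the Small Groups library. A computer counts the solutions of $x^n=1$ in each factor for each of the sixteen divisors $n$ of $168$, and the resulting products are found to agree.

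\subsection*{What is new}
We prove Piwek's result with a new and smaller pair of groups. The proof needs no computer and no library of groups. It finds the element orders in five familiar groups directly, and it replaces the sixteen numerical comparisons by one cancellation.

The idea is that $\PGL_2(7)$ has the same list of element orders as the solvable group $\AGaL_1(8)$, apart from $168$ extra elements of orders $2$, $4$ and $8$. We balance this excess with the non-trivial coset of a subgroup of index two in another solvable group.

From \cite{Piwek} we take the device of counting solutions of $x^n=1$ in direct products. The group $\AGaL_1(8)$ is a factor in both earlier examples, and $\PGL_2(7)$ is a factor in M\"uller's, which was our starting point. No result of either paper is used in the proof. We do not recompute their particular examples, and we do not claim that ours has the least possible order.

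\section{The groups}

Let $P=\PGL_2(7)$, of order $336$. Let $A=\AGaL_1(8)$ be the group of all maps
\[
x\mapsto ax^{2^j}+b\qquad(a\in\F_8^\times,\ b\in\F_8,\ j=0,1,2)
\]
of $\F_8$. It has the form $C_2^3\rtimes(C_7\rtimes C_3)$, so it is solvable of order $168$.

Next we take three solvable groups $K$, $S$, $W$, each with a subgroup of index two.
\begin{itemize}
\item $K$ is the group of maps $x\mapsto ax+b$ of $\F_7$ with $a\ne0$, of order $42$. The subgroup $K^+$ is given by $a\in\{1,2,4\}$.
\item $S$ is the symmetric group on four letters, and $S^+$ is the alternating group.
\item Let $D\le\GL_2(\mathbb R)$ be the symmetry group of a regular octagon centred at the origin. Let $D^+\le D$ be the symmetry group of the square formed by alternate vertices. With $i=\sqrt{-1}$, put
\[
W=D\cup iD,\qquad W^+=D^+\cup iD^+.
\]
Since $-I\in D^+$, these are subgroups of $\GL_2(\mathbb C)$, of orders $32$ and $16$.
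\end{itemize}
Write $K^-$, $S^-$, $W^-$ for the non-trivial cosets, and set
\[
N=K^+\times S^+\times W^+,\qquad X=N\cup(K^-\times S^-\times W^-).
\]
Then $X$ is the subgroup of $K\times S\times W$ consisting of the triples whose three signs agree. It contains $N$ with index two, and $|N|=21\cdot12\cdot16=4032$.

\begin{theorem}
The groups
\[
G=A\times X\qquad\text{and}\qquad H=P\times N,
\]
both of order $1\,354\,752$, have the same order type. The group $G$ is solvable and the group $H$ is not.
\end{theorem}

\section{Proof of the theorem}

The group $G$ is a subgroup of the solvable group $A\times K\times S\times W$, so it is solvable. The group $H$ contains the non-abelian simple group $\PSL_2(7)$, so it is not.

Fix $n\ge1$. For a subset $Y$ of a finite group, let $e(Y)$ be the number of $y\in Y$ with $y^n=1$. Clearly $e(Y\times Y')=e(Y)e(Y')$. The number of elements of order exactly $n$ is $e(Y)$ minus the number whose order is a proper divisor of $n$. So, by induction, it suffices to prove for every $n$ that
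\begin{equation}\label{eq:goal}
e(A)\,e(X)=e(P)\,e(N).
\end{equation}

The table below gives the number of elements of each order in our building blocks. We prove these counts in \S\ref{sec:counts}. The last column is read off from them, using the notation
\[
f=e(K^+),\qquad t=\gcd(n,3),\qquad m=\gcd(n,4),\qquad d=\gcd(n,8).
\]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccccc|c}
\text{order}&1&2&3&4&6&7&8&e(\,\cdot\,)\text{ for even }n\\ \hline
K^+&1&0&14&0&0&6&0&f\\
K^-&0&7&0&0&14&0&0&7t\\ \hline
S^+&1&3&8&0&0&0&0&4t\\
S^-&0&6&0&6&0&0&0&3m\\ \hline
W^+&1&7&0&8&0&0&0&4m\\
W^-&0&4&0&4&0&0&8&2d\\ \hline
A&1&7&56&0&56&48&0&8f\\
P&1&49&56&42&56&48&84&8f+21d
\end{array}
\]

\subsection{The cancellation}
Suppose $n$ is odd. Then $e(A)=e(P)$ by the table. Also $e(X)=e(N)$, because elements outside a subgroup of index two have even order. So \eqref{eq:goal} holds.

Suppose $n$ is even. Then
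\[
\frac{e(X)}{e(N)}
=1+\frac{e(K^-)}{e(K^+)}\,\frac{e(S^-)}{e(S^+)}\,\frac{e(W^-)}{e(W^+)}
=1+\frac{7t}{f}\cdot\frac{3m}{4t}\cdot\frac{2d}{4m}
=1+\frac{21d}{8f}
=\frac{e(P)}{e(A)},
\]
which is again \eqref{eq:goal}.

\subsection{The element counts}\label{sec:counts}
These counts are classical. We derive all of them to keep the proof self-contained.

\medskip\noindent\emph{The group $K$.}
The six non-trivial translations have order $7$. If $a\ne1$, the map $x\mapsto ax+b$ has a fixed point, so its order is that of $a$ in $\F_7^\times$. This is $3$ for $a=2,4$, it is $2$ for $a=6$, and it is $6$ for $a=3,5$. Each value of $a$ gives seven maps.

\medskip\noindent\emph{The group $S$.}
The even permutations are the identity, three double transpositions and eight $3$-cycles. The odd ones are six transpositions and six $4$-cycles.

\medskip\noindent\emph{The group $W$.}
Each of the eight elements $g\in D^+$ has $g^2=\pm I$. Hence one of $g$, $ig$ squares to $I$ and the other has order $4$. The set $D\setminus D^+$ consists of four reflections and four rotations of order $8$. If $g$ is one of the reflections, then $g$ has order $2$ and $ig$ has order $4$. If $g$ is one of the rotations, then $g^4=(ig)^4=-I$, so both have order $8$.

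\medskip\noindent\emph{The group $A$.}
Write its elements as $x\mapsto g(x)+b$, where $g$ lies in the group $\Gamma$ of $\F_2$-linear maps $x\mapsto ax^{2^j}$. The group $\Gamma$ is non-abelian of order $21$, hence isomorphic to $K^+$. So it has six elements of order $7$ and fourteen of order $3$.

For $g=1$ we get the identity and seven involutions. If $g$ has order $r>1$, then the $r$-th power of $x\mapsto g(x)+b$ is the translation by $T(b)$, where $T=1+g+\dots+g^{r-1}$. So the element has order $r$ if $T(b)=0$, and order $2r$ otherwise.
\begin{itemize}
\item If $r=7$, then $g$ is multiplication by some $a\ne1$, and $T=(a^7-1)/(a-1)=0$. This gives $6\cdot8=48$ elements of order $7$.
\item If $r=3$, then $\langle g\rangle$ is conjugate in $\Gamma$ to $\langle x\mapsto x^2\rangle$ by Sylow's theorem. Hence $T$ is conjugate to the trace $x\mapsto x+x^2+x^4$, whose kernel has four elements. This gives $14\cdot4=56$ elements of order $3$ and $56$ of order $6$.
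\end{itemize}

\medskip\noindent\emph{The group $P$.}
A non-scalar $2\times2$ matrix $M$ over $\F_7$ lies in exactly one two-dimensional algebra containing $I$, namely $R=\F_7I+\F_7M$. So each non-identity element of $P$ lies in exactly one of the subgroups $R^\times/\F_7^\times$. The algebras $R$ correspond to the lines in the three-dimensional space of matrices modulo $\F_7I$, so there are $57$ of them. Among the eight lines of $\F_7^2$, the matrix $M$ has two, one or no eigenlines.
\begin{itemize}
\item With two eigenlines, $R\cong\F_7\times\F_7$ consists of all matrices preserving both. There are $\binom82=28$ such algebras, and $R^\times/\F_7^\times\cong C_6$.
\item With one eigenline, $R=\F_7I+\F_7E$, where $E$ has that line as both kernel and image. The line determines $E$ up to a scalar. So there are $8$ such algebras, and $R^\times/\F_7^\times\cong C_7$.
\item With no eigenline, $R\cong\F_{49}$. There are $57-28-8=21$ such algebras, and $R^\times/\F_7^\times\cong C_8$.
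\end{itemize}
Thus $P$ has $28+21=49$ involutions, $28\cdot2=56$ elements of each of the orders $3$ and $6$, $8\cdot6=48$ of order $7$, $21\cdot2=42$ of order $4$, and $21\cdot4=84$ of order $8$.

This establishes the table and completes the proof. \qed

\section{Recovering the earlier parameters}

The theorem also gives pairs of exactly the orders obtained in \cite{Piwek} and \cite{Mueller}.

\begin{corollary}
For every $k\ge1$ and every finite solvable group $Z$, the solvable group $G^k\times Z$ and the non-solvable group $H^k\times Z$ have the same order type. In particular, such a pair exists of every order divisible by $2^{10}\cdot3^3\cdot7^2$.
\end{corollary}

\begin{proof}
For every $n$ we have $e(G)^ke(Z)=e(H)^ke(Z)$. For the last statement take $k=1$ and $Z$ cyclic.
\end{proof}

Taking $k=1$ and $Z=C_{168}$ gives a pair of M\"uller's order. Taking $k=3$ and $Z=C_2^{335}\times C_3^{96}\times C_7^{98}$ gives a pair of order $2^{365}\cdot3^{105}\cdot7^{104}$ and exponent $168$, whose non-solvable member has exactly three non-abelian composition factors, each $\PSL_2(7)\cong\GL_3(2)$. This pair therefore has the same order, exponent and composition factors as Piwek's.

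\end{document}
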